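\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The boundedness criterion for Lie groups]{A short proof of the boundedness criterion for the Borel cohomology of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bounded cohomology, Borel cocycles, Lie groups, finite topological spaces, distortion}
\subjclass[2020]{Primary: 57T10, 55R40; Secondary: 22E41, 20F65, 14P10}
\maketitle

\section{Introduction}

\subsection{The boundedness criterion}
Call a cochain with values in a finitely generated abelian group \emph{bounded} if its image is finite, and call a Borel cohomology class \emph{bounded} if it contains a bounded Borel cocycle. We give a short proof of the following theorem of Chatterji, Mislin, Pittet and Saloff-Coste \cite[Theorems 1.1 and 1.2]{CMPS}.

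\begin{theo}\label{main}
For a connected Lie group $G$ with radical $R$ and universal cover $\tilde G$, the six statements below are equivalent.
\begin{enumerate}
\item $R$ is linear.
\item The closure of $[R,R]$ is simply connected.
\item Every class in the Borel cohomology $H^*_B(G,\Z)$ is bounded.
\item Every class in $H^2_B(G,\Z)$ is bounded.
\item The class of the extension $\tilde G\to G$ in $H^2_B(G,\pi_1(G))$ is bounded.
\item The subgroup $\pi_1(G)$ is undistorted in $\tilde G$.
\end{enumerate}
\end{theo}

\subsection{Earlier work on bounded characteristic classes}
Let $G^\delta$ be $G$ with the discrete topology. Write $x\mapsto x^\delta$ for the natural map $H^*(BG,A)\to H^*(G^\delta,A)$. After work of Milnor \cite{Mil58} and Dupont \cite{Dup79} in degree two, Gromov \cite{Gro} proved that the real classes $x^\delta$ are bounded when $G$ is a real linear algebraic group. Bucher-Karlsson \cite{Buc} showed that they have representatives with finitely many values. The idea that semi-algebraic geometry is the source of this finiteness is theirs.

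The proof of Theorem \ref{main} in \cite{CMPS} quotes the theorem of Gromov and Bucher-Karlsson. It passes to Borel cocycles by means of cocompact lattices and the transfer in continuous bounded cohomology. It also uses a separate semi-algebraic argument in degree two and the structure theory of linear Lie groups. For the converse, it finds distorted subgroups by a case analysis of Cartan subalgebras and by estimates in nilpotent groups. The later criterion of Chatterji, Cornulier, Mislin and Pittet \cite{CCMP}, for cocycles that need not be Borel, builds on that proof.

\subsection{Main results}
We replace these ingredients by two short arguments. The first proves the theorem of Gromov and Bucher-Karlsson directly, in a form that already provides integral Borel cocycles.

\begin{theo}\label{finite}
Let $G$ be a closed subgroup of $GL(n,\R)$ that is a semi-algebraic set of matrices. Each $G^d$ has a finite partition into semi-algebraic cells with the following property. For every abelian group $A$ and every $x\in H^d(BG,A)$, the class $x^\delta$ is represented by a cocycle $G^d\to A$ that is constant on each cell.
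\end{theo}

To prove it, we triangulate the spaces $G^d$ one after the other and collapse each open simplex to a point. This replaces the nerve of $G$ by a sequence of finite topological spaces without changing the cohomology. The collapse of a single triangulated space is McCord's construction \cite{McC}. To our knowledge, its application to the nerve is new.

The second argument is an average over the radical. It shows that (6) implies the following condition, where a \emph{character} is a continuous homomorphism to $\R$.
\begin{itemize}
\item[(E)] Every homomorphism $\pi_1(R)\to\R$ extends to a character of the universal cover $\tilde R$.
\end{itemize}
We then prove
\[
(2)\Leftrightarrow(\mathrm E),\qquad
(\mathrm E)\Rightarrow(5)\Rightarrow(6)\Rightarrow(\mathrm E),\qquad
(5)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5).
\]
As in \cite{CMPS}, the equivalence of (1) and (2) is Got\^o's theorem. Apart from it and from textbook material, we quote only the semi-algebraic triangulation theorem and Wigner's computation of $H_B^*(G,\Z)$. No result on boundedness or distortion is assumed. We also recover \cite[Theorem 1.5 and Corollary 1.6]{CMPS}.

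\begin{coro}\label{virtual}
Let $G$ be a Lie group with finitely many components and linear radical. Then every class in $H_B^*(G,\Z)$ is bounded. For every $x\in H^*(BG,\R)$, the class $x^\delta$ has a representative with finitely many values.
\end{coro}

\subsection{Plan of the paper}
Section \ref{lie} contains the lemmas on Lie groups and Section \ref{borel} those on cohomology, together with the proof of Theorem \ref{finite}. Section \ref{proofs} proves the implications one at a time. Where a step follows \cite{CMPS} or other earlier work, we say so and give the proof.

\section{On the topology and the characters of Lie groups}\label{lie}

\subsection{Notation and classical facts}
Here we fix notation and find generators for $H^*(BG,\Q)$ (Lemma \ref{generation}). For the facts recalled below, see \cite{Hoc} and \cite{Bor}.

Let $G$ be a connected Lie group. The inclusion of a maximal compact subgroup $K\subset G$ is a homotopy equivalence. The group $K$ has a finite cover $T\times K'$, with $T$ a torus and $K'$ compact and simply connected. The groups $\pi_1(G)$ and $H^d(BG,\Z)$ are finitely generated. A maximal compact subgroup of $R$ is a torus, so $\pi_1(R)$ is free abelian and $\tilde R$ is contractible.

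Let $p:\tilde G\to G$ be the covering map and put $\Gamma=\ker p=\pi_1(G)$, a discrete central subgroup. Let $L$ be the identity component of the automorphism group of the semisimple Lie algebra $\mathfrak g/\mathfrak r$. As a component of a real algebraic group, $L$ is semi-algebraic. The adjoint action gives a homomorphism $\rho:G\to L$. By Levi's theorem, $\tilde G=\tilde R\rtimes\tilde L$, and the projection $\tilde\rho:\tilde G\to\tilde L$ covers $\rho$. Thus
\[
\tilde\rho(\Gamma)\subset\pi_1(L),\qquad \Gamma\cap\ker\tilde\rho=\Gamma\cap\tilde R=\pi_1(R).
\]

\begin{lemma}[Compare {\cite[Theorem 1.4]{CMPS}}]\label{generation}
The algebra $H^*(BG,\Q)$ is generated by $H^2(BG,\Q)$ and $\rho^*H^*(BL,\Q)$.
\end{lemma}

\begin{proof}
All coefficients are rational. The homomorphism $T\times K'\to G$ induces an isomorphism $H^*(BG)\cong H^*(BT)\otimes H^*(BK')$, and $K'\to G$ lifts to a homotopy equivalence $K'\to\tilde G$. The algebra $H^*(BT)$ is generated in degree two, and $H^2(BK')=0$. Hence $H^*(BG)\to H^*(B\tilde G)$ is onto, and its kernel is the ideal generated by $H^2(BG)$.

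The same holds for $L$. Moreover $\tilde\rho$ is a homotopy equivalence, because $\tilde R$ is contractible. So $\rho^*H^*(BL)$ maps onto $H^*(B\tilde G)$, and therefore
\[
H^d(BG)=\rho^*H^d(BL)+H^2(BG)\cdot H^{d-2}(BG).
\]
The lemma follows by induction on $d$.
\end{proof}

\subsection{Characters and distortion}
We show that (E) restates (2) (Lemma \ref{E2}), that it controls all homomorphisms $\Gamma\to\R$ (Lemma \ref{split}), and that it follows from (6) (Lemma \ref{mean}).

\begin{lemma}\label{E2}
The group $N=\overline{[R,R]}$ is simply connected if and only if \textup{(E)} holds.
\end{lemma}

\begin{proof}
The quotient $Q=R/N$ is a connected abelian Lie group. So $\pi_2(Q)=0$, and $0\to\pi_1(N)\to\pi_1(R)\to\pi_1(Q)$ is exact.

If $\pi_1(N)=0$, then $\tilde R\to\tilde Q$ maps $\pi_1(R)$ isomorphically onto a discrete subgroup of the vector space $\tilde Q$. Every homomorphism from such a subgroup to $\R$ extends to a linear form. This gives (E).

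Conversely, assume (E) and let $\gamma\in\pi_1(R)$ be non-trivial. Choose a homomorphism $f:\pi_1(R)\to\Z$ with $f(\gamma)\ne0$. A character extending $f$ descends to a continuous homomorphism $R\to\R/\Z$, which induces $f$ on fundamental groups and is trivial on $N$. Hence $\gamma\notin\pi_1(N)$.
\end{proof}

\begin{lemma}\label{split}
Assume \textup{(E)}. Every homomorphism $f:\Gamma\to\R$ can be written $f=\chi+h\circ\tilde\rho$ on $\Gamma$, where $\chi$ is a character of $\tilde G$ and $h:\pi_1(L)\to\R$ is a homomorphism.
\end{lemma}

\begin{proof}
The characters of $\tilde R$ form a finite-dimensional representation $V=(\mathfrak r/[\mathfrak r,\mathfrak r])^*$ of $\tilde L$. By (E), the restriction map $V\to\Hom(\pi_1(R),\R)$ is onto. It is $\tilde L$-invariant, because $\pi_1(R)$ is central in $\tilde G$. By Weyl's complete reducibility theorem its kernel has an invariant complement, and $\tilde L$ acts trivially on this complement.

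Thus $f|_{\pi_1(R)}$ extends to an $\tilde L$-invariant character of $\tilde R$, and hence to a character $\chi$ of $\tilde R\rtimes\tilde L$. On $\Gamma$, the difference $f-\chi$ factors through $\tilde\rho(\Gamma)\subset\pi_1(L)$. The resulting homomorphism extends to $\pi_1(L)$, because $\R$ is divisible.
\end{proof}

Let $|x|$ be the word length of $x\in\tilde G$ with respect to a compact symmetric neighbourhood of $e$. Different neighbourhoods give bi-Lipschitz equivalent lengths. Let $|\gamma|_\Gamma$ be the word length in $\Gamma$ for a finite generating set. The bound $|\gamma|\le C|\gamma|_\Gamma$ always holds for some $C$. So $\Gamma$ is \emph{undistorted} exactly when $|\gamma|_\Gamma\le C|\gamma|$ for some $C$. Since $\Gamma$ is finitely generated abelian, and $|\gamma|\geq1$ for $\gamma\ne e$, this is equivalent to the following statement:
\begin{equation}\label{lip}\tag{$*$}
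\text{each }f\in\Hom(\Gamma,\R)\text{ satisfies }|f(\gamma)|\le C_f|\gamma|\text{ for some constant }C_f.
\end{equation}

The next proof combines McShane's extension formula \cite{McS} with the usual averaging argument for amenable groups \cite{Joh}. Amenability of the radical is also used in \cite{CMPS,CCMP}, there to exhibit unbounded classes of $G^\delta$.

\begin{lemma}\label{mean}
If $\Gamma$ is undistorted in $\tilde G$, then \textup{(E)} holds.
\end{lemma}

\begin{proof}
Let $f:\pi_1(R)\to\R$ be a homomorphism. It extends to $\Gamma$, so $|f(\gamma)|\le C|\gamma|$ by \eqref{lip}. For $x\in\tilde R$ put
\[
F(x)=\inf_{\gamma\in\pi_1(R)}\bigl(f(\gamma)+C|\gamma^{-1}x|\bigr).
\]
Each term is at least $-C|x|$, so $F$ is finite. For $x,g\in\tilde R$ and $\gamma\in\pi_1(R)$, which is central, the definition gives
\[
|F(xg)-F(x)|\le C|g|,\qquad F(x\gamma)=F(x)+f(\gamma).
\]
The abstract group $\tilde R$ is solvable, so there is a right-invariant mean $m$ on its bounded real functions. Define
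\[
\chi(g)=m\bigl(x\mapsto F(xg)-F(x)\bigr).
\]
Write $F(xgh)-F(x)$ as the sum of $F(xgh)-F(xg)$ and $F(xg)-F(x)$. Invariance of $m$ then gives $\chi(gh)=\chi(h)+\chi(g)$. Clearly $\chi$ extends $f$. Finally $|\chi(g)|\le C|g|$, and a homomorphism to $\R$ that is bounded near $e$ is continuous.
\end{proof}

\section{On bounded Borel cocycles}\label{borel}

\subsection{Comparing the cohomology groups}
This subsection reduces the boundedness of Borel classes to a statement about the classes $x^\delta$ (Lemma \ref{rank}).

Coefficients carry the trivial action. The bar complex of all maps $G^d\to A$, with coboundary $\partial$, computes $H^*(G^\delta,A)$. Its subcomplex of Borel maps computes $H^*_B(G,A)$. We use the following theorem only to compare ranks.

\begin{theo}[Wigner {\cite[Theorem 4]{Wig}}; see also {\cite[Theorem E]{AM}}]\label{wigner}
For a connected Lie group $G$, the groups $H^d_B(G,\Z)$ and $H^d(BG,\Z)$ are isomorphic.
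\end{theo}

\begin{defi}
A class $x\in H^*(BG,\Z)$ is \emph{tame} if $x^\delta$ is represented by a bounded Borel cocycle.
\end{defi}

Tame classes are preserved by pull-back along continuous homomorphisms. They form a subring, because the cup product of bounded Borel cochains is bounded and Borel.

\begin{lemma}[Compare {\cite[Lemma 3.1]{CMPS}}]\label{divide}
A class in $H^d_B(G,\Z)$ with a bounded non-zero multiple is bounded.
\end{lemma}

\begin{proof}
Suppose $nc=b+\partial u$, where $n\geq1$, all three cochains are integral and Borel, and $b$ is bounded. Then the integral Borel cocycle
\[
c-\partial\lfloor u/n\rfloor=b/n+\partial\bigl(u/n-\lfloor u/n\rfloor\bigr)
\]
is bounded.
\end{proof}

\begin{lemma}\label{rank}
Let $G$ be connected. If every class in $H^d(BG,\Z)$ has a tame non-zero multiple, then every class in $H^d_B(G,\Z)$ is bounded.
\end{lemma}

\begin{proof}
We may assume $d>0$. We first check that if $x\in H^d(BG,\Z)$ has infinite order, then so does $x^\delta$; this is a weak form of \cite[Corollary 1]{Mil83}. Restriction to a maximal torus of $K$ is injective on rational cohomology \cite{Bor}, so $x$ restricts to a non-zero polynomial. Hence $d$ is even, and along some homomorphism $S^1\to G$ the class $x$ pulls back to $k\ne0$ in $H^d(BS^1,\Z)=\Z$. On the subgroup $\Z/n\subset S^1$ it becomes $k\bmod n$ in $H^d(\Z/n,\Z)=\Z/n$. The homomorphism $\Z/n\to G$ factors through $G^\delta$. So $jx^\delta=0$ forces $n\mid jk$ for all $n$, that is, $j=0$.

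Let $r$ be the rank of $H^d(BG,\Z)$. By hypothesis there are $r$ linearly independent tame classes. By the first paragraph, they provide $r$ bounded Borel cocycles whose classes are linearly independent in $H^d(G^\delta,\Z)$, and therefore also in $H^d_B(G,\Z)$. The latter group has rank $r$ by Theorem \ref{wigner}. So each of its elements has a bounded non-zero multiple, and Lemma \ref{divide} applies.
\end{proof}

\subsection{A finite model for the nerve}
We now prove Theorem \ref{finite}. We need the triangulation theorem, McCord's collapse (Lemma \ref{collapse}), and the usual double complex for $BG$.

\begin{theo}[{\cite[Chapter 8, (2.9)]{vdD}}]\label{triangulation}
Let $X$ be a semi-algebraic set and let $Y_1,\dots,Y_k$ be semi-algebraic subsets. There is a semi-algebraic homeomorphism from $X$ onto a union of open simplices of a finite simplicial complex, which takes each $Y_i$ onto a union of open simplices.
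\end{theo}

We call the preimages in $X$ of these open simplices the \emph{cells}. Let $P$ be the finite set of cells. Give $P$ the quotient topology for the map $\pi:X\to P$ that sends a point to its cell.

\begin{lemma}[After McCord \cite{McC}]\label{collapse}
The map $\pi:X\to P$ induces an isomorphism in singular cohomology with any coefficients.
\end{lemma}

\begin{proof}
Identify $X$ with a union of open simplices. For a cell $\sigma$, let $U_\sigma\subset P$ be the set of cells having $\sigma$ as a face, $\sigma$ included. The set $\pi^{-1}(U_\sigma)$ is the intersection of $X$ with the open star of $\sigma$, so it is open in $X$. It is star-shaped about any point of $\sigma$, hence contractible.

An open subset of $X$ containing $\sigma$ meets every cell of $U_\sigma$. Thus $U_\sigma$ is the smallest open neighbourhood of $\sigma$ in $P$. It is contractible as well: the homotopy equal to the identity for $t<1$, and to the constant $\sigma$ for $t=1$, is continuous.

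We show by induction on the cardinality of an open set $U\subset P$ that $\pi^{-1}(U)\to U$ is a cohomology isomorphism. This is clear if $U$ is empty or is some $U_\sigma$. Otherwise $U$ is a union of strictly smaller sets $U_\sigma$, and so it is the union of two strictly smaller open sets. The Mayer--Vietoris sequence and the five lemma complete the induction.
\end{proof}

A \emph{semi-simplicial space} $X_\bullet$ is a sequence of spaces $X_d$ with continuous face maps $\partial_0,\dots,\partial_d:X_d\to X_{d-1}$ such that $\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. The singular cochains $C^j(X_i,A)$ form a first-quadrant double complex. Denote its total cohomology by $H^*(X_\bullet,A)$. The terms with $j\geq1$ form a subcomplex, and the quotient is the complex $\operatorname{Map}(X_\bullet,A)$ of all functions $X_i\to A$. This gives a map
\[
\varepsilon:H^*(X_\bullet,A)\longrightarrow H^*(\operatorname{Map}(X_\bullet,A)),
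\]
natural in $X_\bullet$.

The \emph{nerve} $G^\bullet$ has $X_d=G^d$. Its face maps omit the first entry, multiply two adjacent entries, or omit the last entry. Here $\operatorname{Map}(G^\bullet,A)$ is the bar complex, and $H^*(G^\bullet,A)=H^*(BG,A)$ naturally in $G$ \cite[Chapter 5]{Dup78}. For a discrete group, $\varepsilon$ is the usual identification with group cohomology. Naturality for $G^\delta\to G$ therefore gives $\varepsilon(x)=x^\delta$.

\begin{proof}[Proof of Theorem \ref{finite}]
Start with the one-point space $G^0$, and suppose that $G^{d-1}$ has been divided into cells. The face maps are polynomial. So the sets $\partial_i^{-1}(\sigma)$, for $0\le i\le d$ and $\sigma$ a cell of $G^{d-1}$, form a finite family of semi-algebraic subsets of $G^d$. Apply Theorem \ref{triangulation} to this family, and let $\pi_d:G^d\to P_d$ be the resulting collapse.

By construction, each face map sends each cell into a single cell. It therefore descends to a map $P_d\to P_{d-1}$, which is continuous for the quotient topologies. The identities between face maps descend too, since the $\pi_d$ are onto. We obtain a map of semi-simplicial spaces $\pi:G^\bullet\to P_\bullet$.

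By Lemma \ref{collapse}, $\pi$ induces a cohomology isomorphism on each column of the double complexes, and hence on total cohomology. So every $x\in H^d(BG,A)$ is of the form $\pi^*y$, and
\[
x^\delta=\varepsilon(\pi^*y)=\pi^*\varepsilon(y).
\]
Thus $x^\delta$ is represented by a cocycle $c\circ\pi_d$, where $c$ is a function on the finite set $P_d$.
\end{proof}

Semi-algebraic sets are Borel sets, so Theorem \ref{finite} and Lemma \ref{rank} give the following.

\begin{coro}\label{adjoint}
Every class in $H^*(BL,\Z)$ is tame, and every class in $H^*_B(L,\Z)$ is bounded.
\end{coro}

\subsection{Degree two and quasimorphisms}
We translate (5) into the existence of quasimorphisms on $\tilde G$ (Lemma \ref{dictionary}), and then bound their growth (Lemma \ref{growth}). The translation is classical; see for instance \cite{BG}.

Fix a Borel section $s:G\to\tilde G$ of $p$. The class in (5) is that of the $\Gamma$-valued cocycle $c_s(g,h)=s(g)s(h)s(gh)^{-1}$. A \emph{quasimorphism} is a real function $q$ on a group such that $\partial q(x,y)=q(x)+q(y)-q(xy)$ is bounded. For $f\in\Hom(\Gamma,\R)$, an \emph{$f$-quasimorphism} is a Borel quasimorphism $q:\tilde G\to\R$ such that
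\[
q(\gamma x)=f(\gamma)+q(x)\qquad(\gamma\in\Gamma,\ x\in\tilde G).
\]

\begin{lemma}\label{dictionary}
Condition \textup{(5)} is equivalent to each of the following.
\begin{itemize}
\item[(a)] For every $f\in\Hom(\Gamma,\Z)$, the class $[f\circ c_s]\in H^2_B(G,\Z)$ is bounded.
\item[(b)] For every $f\in\Hom(\Gamma,\R)$, there is an $f$-quasimorphism.
\end{itemize}
These conditions imply that every class in $H^2(BG,\Z)$ is tame.
\end{lemma}

\begin{proof}
The group $\Gamma$ is the direct sum of finitely many copies of $\Z$ and a finite group. The component of $c_s$ in the finite group is automatically bounded. So (5) is equivalent to (a).

In (b) it suffices to consider $f\in\Hom(\Gamma,\Z)$, since these span $\Hom(\Gamma,\R)$. For such $f$, if $q$ is an $f$-quasimorphism then so is $\lfloor q\rfloor$. We may therefore restrict to integer-valued $q$. The Borel maps $q:\tilde G\to\Z$ with $q(\gamma x)=f(\gamma)+q(x)$ correspond bijectively to the Borel maps $u:G\to\Z$, by the formula $q(\gamma s(g))=f(\gamma)+u(g)$. Under this correspondence,
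\[
\partial q(x,y)=(\partial u-f\circ c_s)\bigl(p(x),p(y)\bigr).
\]
Hence (a) is equivalent to (b).

Finally, $B\tilde G$ is $2$-connected. So in the fibration $B\Gamma\to B\tilde G\to BG$, the transgression $\Hom(\Gamma,\Z)=H^1(B\Gamma,\Z)\to H^2(BG,\Z)$ is onto. Over $BG^\delta$ this fibration pulls back to that of the abstract central extension $\tilde G^\delta\to G^\delta$, whose transgression is $f\mapsto\pm[f\circ c_s]$ \cite{HS}. Thus for each $x\in H^2(BG,\Z)$ the class $x^\delta$ is represented by some $f\circ c_s$, and (a) shows that $x$ is tame.
\end{proof}

The next lemma is the argument of Gersten \cite{Ger}, as adapted to Borel cocycles in \cite{CMPS}.

\begin{lemma}\label{growth}
A Borel quasimorphism $q$ on $\tilde G$ satisfies $|q(x)|\le C|x|$ for some $C$ and all $x\ne e$.
\end{lemma}

\begin{proof}
Let $D=\sup|\partial q|$. The symmetric Borel sets
\[
E_n=\{x:|q(x)|\le n\text{ and }|q(x^{-1})|\le n\}
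\]
exhaust $\tilde G$, so some $E_n$ has positive Haar measure. By the Steinhaus--Weil theorem, $E_nE_n^{-1}$ contains a compact symmetric neighbourhood $U$ of $e$. On $U$ we have $|q|\le2n+D$. Hence $|q|\le k(2n+2D)$ on $U^k$ for all $k\geq1$.
\end{proof}

\section{Proofs of the criterion and of its corollary}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{The radical is linear if and only if characters extend}
Got\^o's theorem \cite[Theorem 5]{Got} says that a connected solvable Lie group is linear exactly when the closure of its commutator subgroup is simply connected. So (1) and (2) are equivalent. By Lemma \ref{E2}, both are equivalent to (E).

\subsubsection{If characters extend, the class of the universal cover is bounded}
Assume (E), and let $f\in\Hom(\Gamma,\R)$. Write $f=\chi+h\circ\tilde\rho$ as in Lemma \ref{split}. By Corollary \ref{adjoint}, the group $L$ satisfies (a) of Lemma \ref{dictionary}. So there is an $h$-quasimorphism $q$ on $\tilde L$. Then $\chi+q\circ\tilde\rho$ is an $f$-quasimorphism on $\tilde G$, and Lemma \ref{dictionary} gives (5).

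\subsubsection{If that class is bounded, the fundamental group is undistorted}
Assume (5), and let $f\in\Hom(\Gamma,\R)$. Lemma \ref{dictionary} provides an $f$-quasimorphism $q$. Since $f(\gamma)=q(\gamma)-q(e)$, Lemma \ref{growth} gives \eqref{lip}, which is (6).

\subsubsection{If the fundamental group is undistorted, characters extend}
This is Lemma \ref{mean}. We have now shown that (1), (2), (E), (5) and (6) are equivalent.

\subsubsection{The class of the universal cover controls all degrees}\label{alldegrees}
Assume (5). The ring of tame classes contains $H^2(BG,\Z)$ by Lemma \ref{dictionary}, and it contains $\rho^*H^*(BL,\Z)$ by Corollary \ref{adjoint}. By Lemma \ref{generation} it spans $H^*(BG,\Q)$. So it contains a non-zero multiple of every class in $H^*(BG,\Z)$, and Lemma \ref{rank} gives (3).

Condition (3) contains (4). Condition (4) implies (a) of Lemma \ref{dictionary}, and hence (5). This completes the proof. \qed

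\subsection{Proof of Corollary \ref{virtual}}
Let $G^\circ$ be the identity component, of index $n$ in $G$. The transfer satisfies $\operatorname{tr}\circ\operatorname{res}=n$ in cohomology. Since $G^\circ$ is open, the standard formulas for $\operatorname{tr}$, and for the cochain homotopy giving this identity, are finite signed sums of pull-backs along continuous maps. They therefore preserve Borel cochains and cochains with finitely many values.

If $z\in H^d_B(G,\Z)$, then $\operatorname{res}z$ is bounded by Theorem \ref{main}. So $nz$ is bounded, and $z$ is bounded by Lemma \ref{divide}.

If $x\in H^d(BG,\R)$, then by \ref{alldegrees} its restriction to $BG^\circ$ is a real linear combination of tame classes. So $\operatorname{res}x^\delta$ has a representative with finitely many values, and so does $x^\delta=\frac1n\operatorname{tr}(\operatorname{res}x^\delta)$. \qed

\end{document}
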